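\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\R}{\mathbf R}
\newcommand{\di}{\,d}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Blow up in Schwarzschild metric]{A short proof of blow up for the
semilinear wave equation in Schwarzschild metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Catania and Georgiev on the
blow up of radial solutions of $\square_g u=|u|^p$ outside a Schwarzschild
black hole. One argument covers every $p\in\,]1,1+\sqrt2[$ and all
non--negative, non--trivial data with compact support, wherever the support
lies. It uses d'Alembert's formula and one cut--off function. We also show
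that the $L^2$ norm tends to infinity at the blow up time.
\end{abstract}

\maketitle

\section{Introduction}

Let $M>0$. The exterior of a Schwarzschild black hole of mass $M$ is
$\R\times\Omega$, where $\Omega=\,]2M,\infty[\,\times\mathbf S^2$, with the
metric
$$
g=F\di t^2-F^{-1}\di r^2-r^2\di\omega^2,\qquad F=1-\frac{2M}{r}.
$$
Its wave operator is
$$
\square_g=\frac1F\,\partial_t^2-\frac1{r^2}\,\partial_r\big(r^2F\partial_r\big)
-\frac1{r^2}\,\Delta_{\mathbf S^2},
$$
and we are concerned with the Cauchy problem
\begin{equation}\label{equ}
\square_g u=|u|^p,\qquad u(0)=u_0,\quad u_t(0)=u_1 .
\end{equation}

In Minkowski space--time, John \cite{J} showed that the exponent $1+\sqrt2$
separates blow up from global existence for small data. For \eqref{equ},
global existence above this exponent is due to Lindblad, Metcalfe, Sogge,
Tohaneanu and Wang \cite{LMSTW}. The blow up theorem for $1<p<1+\sqrt2$ is
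Theorem 1.2 of Catania and Georgiev \cite{CG}. It concerns non--negative
radial data whose support is placed according to $p$ and to their size. (The
journal version \cite{CG2} treats small data far from the black hole, and
large data near it.) Their method applies Kato's lemma and a variant of it to
averages of the solution against solutions of two ordinary differential
equations, whose asymptotics must be found first.

The restriction on the support was removed by Lin, Lai and Ming \cite{LLM} for
a range of exponents $p\leq2$, and by Lai and Zhou \cite{LZ} for
$2\leq p\leq1+\sqrt2$. Liu and Liu \cite{LL} extended the method of \cite{LZ}
to all subcritical exponents and to more general equations. The subcritical
proof in \cite{LZ} uses a generalized eigenfunction of the stationary operator
and three cut--off functions. It also needs an exponentially growing bound for
the solution near the horizon, which is then offset by the decay of the
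eigenfunction. A different approach, due to Liu and Wang \cite{LW}, gives blow
up for specially constructed data far from the black hole.

Our aim is a proof which needs no eigenfunction, no iteration and no estimate
near the horizon. We set
$$
\gamma=1+2p-p^2,
$$
so that $\gamma>0$ for $1<p<1+\sqrt2$. The result is the following.

\begin{teo}\label{teou}
Let $1<p<1+\sqrt2$, let $\varepsilon>0$ and let $B\subset\,]2M,\infty[$ be a
compact interval. Suppose that the radial data
$(u_0,u_1)\in H^2(]2M,\infty[)\times H^1(]2M,\infty[)$ are non--negative,
vanish outside $B$ and satisfy
$$
\int_{2M}^\infty(u_0+u_1)\di r\geq\varepsilon .
$$
Then there are a time $T\in\,]0,\infty[$ and a solution
$$
u\in\bigcap_{k=0}^2\mathcal C^k\big([0,T[\,;H^{2-k}(]2M,\infty[)\big)
$$
of \eqref{equ} such that
$$
\lim_{t\nearrow T}\|u(t)\|_{L^2(]2M,\infty[)}=\infty .
$$
Moreover $T\leq C\big(1+\varepsilon^{-p(p-1)/\gamma}\big)$, where $C$ depends
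only on $M$, $p$ and $B$.
\end{teo}

Since $B$ and $\varepsilon$ are arbitrary, this contains Theorem 1.2 of
\cite{CG} for every choice of the parameters $\varepsilon_0$, $r_0$, $R$
occurring there. For $p\geq2$ the bound on $T$ is the one found in \cite{LZ}.
The endpoint $p=1+\sqrt2$, which is treated in \cite{LZ} but not in \cite{CG},
is not considered here.

The obstacle identified in \cite{CG} is that the fundamental solution need not
be positive. We avoid it by bounding $ru$ from below only in a strip of fixed
width along the outgoing light cone. A point of this strip is influenced only
by other points of the strip, and there the potential which spoils positivity
is integrable in time. In a weighted $L^1$ norm it is then a small
perturbation, so the outgoing wave $ru$ cannot decay (lemma \ref{lemlow}). On
the other hand, a cut--off function supported where $t$ and $r$ are both of
size $L$ shows that the mean of $|ru|^p$ over the corresponding part of the
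strip is $O(L^{-\gamma/(p-1)})$ (lemma \ref{lemup}). For large $L$ these two
facts are incompatible.

Several of the ideas are borrowed. Lemma \ref{lemup} is the test function
method of Mitidieri and Pohozaev \cite{MP} and Zhang \cite{Z}, and is a local
form of the estimate in \cite[section 3]{LZ}. The plan of comparing such an
estimate with a lower bound near the light cone is that of Ikeda, Sobajima and
Wakasa \cite{ISW}; lower bounds of this kind appear in Yordanov and Zhang
\cite{YZ}. D'Alembert's formula is used in an outgoing region in \cite{LW},
where the data are chosen so that the solution stays pointwise positive.
Making a Volterra operator small by an exponential weight is Bielecki's device
\cite{B}. The step we contribute is lemma \ref{lemlow}, which requires no
positivity of the solution and replaces both the eigenfunction and the
analysis of the horizon. No result of these papers is used in the proof.

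\section{Reduction to one dimension and local existence}\label{secred}

The Regge--Wheeler coordinate $s=r+2M\log(r-2M)$ maps $]2M,\infty[$ onto $\R$,
and $\partial_s=F\partial_r$. From now on $r$ and $F$ are regarded as
functions of $s$, so that $r'=F$ and $r''=2MF/r^2$. If $u$ is radial and
$v=ru$, then
$$
rF\,\square_gu=v_{tt}-v_{ss}+\frac{r''}{r}\,v .
$$
Hence \eqref{equ} becomes
\begin{equation}\label{eqv}
v_{tt}-v_{ss}+Wv=f|v|^p,\qquad v(0)=v_0,\quad v_t(0)=v_1,
\end{equation}
where $v_j=ru_j$ and
$$
W=\frac{2MF}{r^3},\qquad f=Fr^{1-p}.
$$
The functions $W$ and $f$ are smooth, positive and bounded on $\R$. Since
$r/s\to1$ and $F\to1$ as $s\to+\infty$, there are constants $c,C>0$ such that
\begin{equation}\label{coef}
W(s)\leq Cs^{-3},\qquad f(s)\geq c\,s^{1-p}\qquad\text{for } s\geq1 .
\end{equation}

Fix $a<b$ so that the image of $B$ lies in $[a+1,b]$. The data then satisfy
\begin{equation}\label{data}
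\begin{cases}
(v_0,v_1)\in H^2(\R)\times H^1(\R),\qquad v_0,\ v_1\geq0,\\
v_0=v_1=0\quad\text{outside }[a+1,b],\\
\mu:=\int_\R(v_0+v_1)\di s>0 .
\end{cases}
\end{equation}
In fact $\mu\geq2M\varepsilon$, because $r\di s=(r/F)\di r$ and $r/F\geq2M$.

Put $N=f|v|^p-Wv$, and let
$$
D(t,s)=\{(\tau,\sigma):\ 0\leq\tau\leq t,\ |\sigma-s|\leq t-\tau\}
$$
be the backward characteristic triangle. D'Alembert's formula for \eqref{eqv}
reads
\begin{equation}\label{dal}
v(t,s)=\frac{v_0(s-t)+v_0(s+t)}2+\frac12\int_{s-t}^{s+t}v_1\di\sigma
+\frac12\iint_{D(t,s)}N\di\sigma\di\tau .
\end{equation}
The local theory is standard, and we recall the proof.

\begin{prop}\label{proploc}
Let $p>1$ and assume \eqref{data}. There are $T\in\,]0,\infty]$ and a solution
$v\in\bigcap_{k=0}^2\mathcal C^k([0,T[\,;H^{2-k}(\R))$ of \eqref{eqv} which
satisfies \eqref{dal} and
\begin{equation}\label{supp}
v(t,s)=0\qquad\text{for } s\notin[a-t,b+t].
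\end{equation}
If $T<\infty$, then $v$ is unbounded on $[0,T[\,\times\R$.
\end{prop}

\begin{proof}
The map $v\mapsto N$ vanishes at $v=0$ and is Lipschitz on bounded sets,
uniformly in $s$, and $D(t,s)$ has area $t^2$. So for a short time the right
side of \eqref{dal} is a contraction on a ball, in the supremum norm, of
continuous functions satisfying \eqref{supp}. If \eqref{dal} has been solved
up to time $t_1$, we regard the integral over $\tau\leq t_1$ as a known term
and repeat the argument. This extends $v$ to $[0,t_1+\delta]$, where
$\delta>0$ depends only on the data and on upper bounds for $t_1$ and
$\sup_{t\leq t_1}|v|$. We obtain a maximal solution, which is unbounded if
its existence time $T$ is finite.

The terms of \eqref{dal} containing the data belong to the stated class. They
are also $\mathcal C^1$ in $(t,s)$, since $v_0\in\mathcal C^1$ and
$v_1\in\mathcal C^0$. Applying $\partial_t\pm\partial_s$ to the last term
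gives $\int_0^tN(\tau,s\pm(t-\tau))\di\tau$. Hence $v$ is $\mathcal C^1$. As
$p>1$, it follows that $N$ is $\mathcal C^1$, so the last term is
$\mathcal C^2$. It is supported in $a-t\leq s\leq b+t$, and therefore belongs
to the stated class too.
\end{proof}

In the rest of the paper $v$ and $T$ are those of proposition \ref{proploc}.
On a bounded time interval, \eqref{supp} confines $u=v/r$ to a fixed compact
subset of $]2M,\infty[$. There the Sobolev norms of $u$ in $r$ are equivalent
to those of $v$ in $s$. Thus theorem \ref{teou} follows from the next
statement.

\begin{teo}\label{teov}
Let $1<p<1+\sqrt2$ and assume \eqref{data}. Then
\begin{equation}\label{life}
T\leq C\big(1+\mu^{-p(p-1)/\gamma}\big),
\end{equation}
with $C$ depending only on $M,p,a,b$, and $\|v(t)\|_{L^2(\R)}\to\infty$ as
$t\nearrow T$.
\end{teo}

\section{Blow up for $p\in\,]1,1+\sqrt2[$}\label{secmain}

In this section $c$ and $C$ denote positive constants depending only on
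$M,p,a,b$. We begin with the lower bound along the light cone.

\begin{lemma}\label{lemlow}
For $(b-a)/2\leq t<T$ we have
$$
\int_a^b|v(t,t+x)|\di x\geq c\mu .
$$
\end{lemma}

\begin{proof}
For $x\in[a,b]$ and $0\leq t<T$, we write \eqref{dal} as
\begin{equation}\label{split}
v(t,t+x)=h(t,x)+\tfrac12v_0(x+2t)-k(t,x),
\end{equation}
where
\begin{align*}
h(t,x)&=\frac12v_0(x)+\frac12\int_x^{x+2t}v_1\di\sigma
+\frac12\iint_{D(t,t+x)}f|v|^p\di\sigma\di\tau,\\
k(t,x)&=\frac12\iint_{D(t,t+x)}Wv\di\sigma\di\tau .
\end{align*}
The triangle $D(t,t+x)$ is given by $\tau\geq0$ and
$x+\tau\leq\sigma\leq x+2t-\tau$, so it grows with $t$. Hence $h$ is
non--negative and non--decreasing in $t$.

Let $w(\tau)=\sup_{s\geq a+\tau}W(s)$. By \eqref{coef}, the number
$$
\lambda=2\int_0^\infty w(\tau)\di\tau
$$
is finite. We use the norm $\|\phi\|=\int_a^b|\phi(x)|e^{\lambda x}\di x$ and
set
$$
A(t)=\|v(t,t+\cdot)\|,\qquad A^*(t)=\max_{0\leq\tau\leq t}A(\tau),\qquad
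H(t)=\|h(t,\cdot)\| .
$$
Substituting $\sigma=\tau+y$ and using \eqref{supp}, we find
$$
|k(t,x)|\leq\frac12\int_0^tw(\tau)\int_x^b|v(\tau,\tau+y)|\di y\di\tau .
$$
Multiply by $e^{\lambda x}$ and integrate over $[a,b]$. Since
$\int_a^ye^{\lambda x}\di x\leq e^{\lambda y}/\lambda$, we get
$$
\|k(t,\cdot)\|\leq\frac1{2\lambda}\int_0^tw(\tau)A(\tau)\di\tau
\leq\frac14A^*(t).
$$
The middle term of \eqref{split} is non--negative, and
$$
\tfrac12\|v_0(\cdot+2t)\|\leq\tfrac12\|v_0\|\leq H(t),
$$
because $v_0$ vanishes to the right of $b$. Therefore \eqref{split} gives
\begin{equation}\label{twosided}
H(t)-\tfrac14A^*(t)\leq A(t)\leq2H(t)+\tfrac14A^*(t).
\end{equation}
As $H$ is non--decreasing, the second inequality implies
$A^*\leq2H+\frac14A^*$, that is, $A^*\leq\frac83H$. The first one then yields
$$
A(t)\geq\tfrac13H(t).
$$

Finally, let $2t\geq b-a$. For $x\in[a,a+1]$ the interval $[x,x+2t]$ contains
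the support of $v_1$, so that $\int_a^bh(t,x)\di x\geq\mu/2$. Consequently
$$
\int_a^b|v(t,t+x)|\di x\geq e^{-\lambda b}A(t)
\geq\tfrac16e^{-\lambda(b-a)}\mu . \qedhere
$$
\end{proof}

The upper bound is local and does not involve the data.

\begin{lemma}\label{lemup}
If $L\geq1$ and $6L<T$, then
$$
\int_{2L}^{5L}\!\!\int_{2L}^{5L}|v|^p\di s\di t\leq CL^{1-\gamma/(p-1)} .
$$
\end{lemma}

\begin{proof}
Let $p'=p/(p-1)$. Fix $\chi\in\mathcal C_0^\infty(]1,6[)$ with
$0\leq\chi\leq1$ and $\chi=1$ on $[2,5]$, and put
$$
\zeta(t,s)=\big(\chi(t/L)\chi(s/L)\big)^{2p'},\qquad
I=\iint|v|^p\zeta\di s\di t .
$$
The function $\zeta$ is $\mathcal C^2$ and is supported in $[L,6L]^2$. On this
square, \eqref{coef} and the identity $2p'-2=2p'/p$ give
$$
f\geq cL^{1-p},\qquad
|\zeta_{tt}-\zeta_{ss}+W\zeta|\leq CL^{-2}\zeta^{1/p}.
$$
We multiply \eqref{eqv} by $\zeta$, integrate by parts and apply H\"older's
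inequality:
$$
cL^{1-p}I\leq\iint v\,(\zeta_{tt}-\zeta_{ss}+W\zeta)\di s\di t
\leq CL^{-2}I^{1/p}L^{2/p'} .
$$
Hence $I\leq CL^{2+(p-3)p'}$, and $2+(p-3)p'=1-\gamma/(p-1)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{teov}]
Let $L_0=\max\{1,|a|,|b|\}$ and suppose that $L_0\leq L<T/6$. If
$t\in[3L,4L]$, then $t\geq(b-a)/2$ and $[t+a,t+b]\subset[2L,5L]$. Lemma
\ref{lemlow}, H\"older's inequality on $[a,b]$ and lemma \ref{lemup} give
$$
c\mu^pL\leq\int_{3L}^{4L}\!\!\int_a^b|v(t,t+x)|^p\di x\di t
\leq CL^{1-\gamma/(p-1)} .
$$
Since $\gamma>0$, this means that $L\leq C\mu^{-p(p-1)/\gamma}$. Thus
$T\leq6\max\{L_0,C\mu^{-p(p-1)/\gamma}\}$, which proves \eqref{life}. In
particular $T$ is finite, and the divergence of the $L^2$ norm follows from
lemma \ref{lemL2} below.
\end{proof}

\section{Appendix: divergence of the $L^2$ norm}

When $T$ is finite, proposition \ref{proploc} says only that $v$ is unbounded.
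The following lemma gives the limit asserted in theorem \ref{teov}.

\begin{lemma}\label{lemL2}
If $1<p\leq3$ and $T<\infty$, then $\|v(t)\|_{L^2(\R)}\to\infty$ as
$t\nearrow T$.
\end{lemma}

\begin{proof}
Here the constants may also depend on $T$ and on the data. Both $v(t)$ and
$N(t)$ are supported in $J=[a-T,b+T]$. On $J$ the function $f$ has a positive
lower bound, so $N=f|v|^p-Wv$ is bounded below. Thus
\begin{equation}\label{Nest}
|N|\leq N+C,\qquad |N|\leq C(1+|v|^p)\qquad\text{on }[0,T[\,\times J .
\end{equation}
Define the increasing functions
\begin{align*}
Y(t)&=1+\int_0^t\|N(\tau)\|_{L^1}\di\tau,\\
Z(t)&=\int_0^tY(\tau)\di\tau=t+\int_0^t(t-\tau)\|N(\tau)\|_{L^1}\di\tau .
\end{align*}
Formula \eqref{dal} and Fubini's theorem give
$$
\|v(t)\|_{L^\infty}\leq CY(t),\qquad\|v(t)\|_{L^1}\leq C+Z(t).
$$
Together with the first inequality of \eqref{Nest}, they also give
\begin{equation}\label{mean}
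\int_Jv(t,s)\di s=\int_J(v_0+tv_1)\di s
+\int_0^t(t-\tau)\int_JN\di s\di\tau\geq Z(t)-C .
\end{equation}

Suppose that $Z$ is bounded on $[0,T[$. Then so is $\|v(t)\|_{L^1}$. Since
$Y\geq1$ and $p\leq3$, the second inequality of \eqref{Nest} yields
$$
Y'\leq C\big(1+\|v\|_{L^\infty}^{p-1}\|v\|_{L^1}\big)\leq CY^2 .
$$
Dividing by $Y$ and integrating, we obtain $\log Y\leq CZ$. So $Y$ is bounded,
and hence $v$ is bounded, contrary to proposition \ref{proploc}.

Therefore $Z(t)\to\infty$ as $t\nearrow T$. By \eqref{mean} and the
Cauchy--Schwarz inequality,
$$
|J|^{1/2}\|v(t)\|_{L^2}\geq Z(t)-C\longrightarrow\infty . \qedhere
$$
\end{proof}

\end{document}
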